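# Upper semi-continuity of the Royden-Kobayashi pseudo-norm, the exact regularity threshold for almost complex structures.

Claude

*Autonomous unpublished manuscript*

*AMS classification: 32Q60, 32Q65, 32Q45, 35J60.*

Let $J$ be a Hölder continuous almost complex structure on a smooth manifold $X$, and let $\mathbb D_r=\{z=x+iy;\ |z|<r\}$, $\mathbb D=\mathbb D_1$. By [N-W], each tangent vector $V$ equals $u_x(0)$ for some $J$-holomorphic map $u:\mathbb D_r\to X$. The Royden-Kobayashi pseudo-norm $K(V)$ is the infimum of $1/r$ over these maps. How regular must $J$ be for $K$ to be upper semi-continuous on $TX$?

Semi-continuity was proved by Royden [R] for complex manifolds, by Kruglikov [K] for smooth structures, and by Ivashkovich and Rosay [I-R] for $\mathcal C^{1,\alpha}$ structures. Ivashkovich, Pinchuk and Rosay [I-P-R] gave counterexamples of class $\mathcal C^{1/2}$ and $\mathcal C^{2/3}$ on the bidisc. Coffman and Pan [C-P] gave one of class $\mathcal C^\alpha$ for each $\alpha<1$. The range in between, which contains the Lipschitz and $\mathcal C^1$ structures, seems to have remained open.

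By a *modulus* we mean a concave non-decreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(t)=O(t^\alpha)$ at $0$ for some $\alpha\in(0,1)$. A map $J$ is of class $\mathcal C^\omega$ if locally $|J(a)-J(b)|\le C\omega(|a-b|)$. Only small values of $t$ matter. The threshold turns out to depend on the dimension.

**Theorem 1.** *Let $\omega$ be a modulus, and set $L=\liminf_{t\to0}\ \omega(t)\big/\big(t\sqrt{\log(1/t)}\big)$.*

*(a) If $L=0$, then $K$ is upper semi-continuous for every structure of class $\mathcal C^\omega$, in every dimension.*

*(b) If $L>0$, then for each $n\ge3$ there is a structure of class $\mathcal C^\omega$ on $\mathbb D^n$ for which $K$ is not upper semi-continuous.*

**Theorem 2.** *Let $\omega$ be a modulus.*

*(a) If $\int_0dt/\omega(t)<\infty$, there is a structure of class $\mathcal C^\omega$ on $\mathbb D^2$ for which $K$ is not upper semi-continuous.*

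*(b) Suppose that $\int_0dt/\omega(t)=\infty$ and that, for every $\beta<1$,*
$$\omega(st)\le C_\beta\, s^\beta\omega(t)\qquad(0<s,t\le1).\tag{R}$$
*Then $K$ is upper semi-continuous for every structure of class $\mathcal C^\omega$ in complex dimension $2$.*

In particular, Lipschitz regularity always suffices. For $\omega(t)=t\log^a(1/t)$, which satisfies (R), semi-continuity is guaranteed exactly when $a\le1$ in dimension $2$, and exactly when $a<\frac12$ in higher dimensions.

As in [I-P-R], the counterexamples come from equations without small solutions. We need two such equations.

**Theorem 3.** *If $f\in\mathcal C^1(\mathbb D)$ satisfies $\bar\partial f=\omega(|f|)$ and $f(0)\ne0$, then $\int_0^{\sup|f|}dt/\omega(t)\ge\frac1{40}$.*

**Theorem 4.** *There are $\epsilon_0>0$ and a map $F:\mathbb C\times\mathbb C^2\to\mathbb C^2$, with modulus of continuity $O\big(t\sqrt{\log(1/t)}\big)$ and $F(z,0)=0$, such that $f\equiv0$ is the only $\mathcal C^1$ solution on $\mathbb D_{50}$ of*
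$$\bar\partial f=F(z,f),\qquad|f|\le\epsilon_0 .$$

Theorem 3 matches Osgood's uniqueness criterion for the ordinary differential equation $g'=\omega(|g|)$. Theorem 4 has no such counterpart, since its modulus satisfies that criterion.

Throughout, $\bar\partial=\partial/\partial\bar z$ and $Tg(z)=\frac1\pi\int\frac{g(\zeta)}{z-\zeta}\,dA(\zeta)$, so that $\bar\partial Tg=g$. Splitting the integral along a circle centred at $z$ gives
$$\|Tg\|_\infty\le2\|g\|_\infty^{1/2}\|g\|_1^{1/2}.\tag1$$
We use three standard facts, for $2<p<\infty$.

- $T$ is bounded from $L^p(\mathbb D)$ to $W^{1,p}(\mathbb D)$, hence compact into $\mathcal C(\overline{\mathbb D})$.
- If $\phi\in W^{1,p}(\mathbb D)$ and $\phi(0)=0$, then $\|\phi/z\|_p\le C\|\nabla\phi\|_p$ (Hardy's inequality).
- If $J\in\mathcal C^\alpha$, $0<\alpha<1$, then $W^{1,p}$ solutions of $u_x+J(u)u_y=0$ are of class $\mathcal C^{1,\alpha}$ ([N-W], [S]).

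## Part I.

For $\omega(t)=t^\alpha$, lower bounds on $\sup|f|$ were obtained in [I-P-R] and [C-P] by computing the Laplacian of a power of $|f|$. We integrate against a test function instead, in the spirit of [M-P].

**Lemma 1.** *Let $f$ be $\mathcal C^1$ on $\overline{\mathbb D}_{20}$, with $\bar\partial f$ real and $|f|\le\bar\partial f\le1$. Then $|f(0)|\le\frac12$.*

**Proof.** Integration by parts gives
$$\int_{\mathbb D_{20}}(e^{-|z|}-e^{-20})\,\bar\partial f\le\frac12\int_{\mathbb D_{20}}e^{-|z|}|f|\le\frac12\int_{\mathbb D_{20}}e^{-|z|}\,\bar\partial f .$$
Hence $\int_{\mathbb D}|f|\le\int_{\mathbb D}\bar\partial f\le800\pi e^{-19}<10^{-4}$. The function $f-T(1_{\mathbb D}\bar\partial f)$ is holomorphic on $\mathbb D$. The mean value property and (1) give $|f(0)|\le10^{-4}+4\cdot10^{-2}$. Q.E.D.

**Proof of Theorem 3.** We may assume $\mu=\sup|f|<\infty$. Set $\mu_k=2^{-k}\mu$ and $r_k=\mu_k/\omega(\mu_k)$, so that $\sum_{k\ge0}r_k\le2\int_0^\mu dt/\omega$.

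Suppose $|f|\le\mu_k$ on a closed disc in $\mathbb D$ with centre $z_0$ and radius $20r_k$. By concavity of $\omega$, Lemma 1 applies to $f(z_0+r_kz)/\mu_k$, so $|f(z_0)|\le\mu_{k+1}$. If $\int_0^\mu dt/\omega<\frac1{40}$, induction gives $|f|\le\mu_k$ on the disc of radius $1-20(r_0+\dots+r_{k-1})>0$ about $0$. Thus $f(0)=0$. Q.E.D.

## Part II.

In Part I a coefficient of size $M$ produces decay like $e^{-cM}$ over a unit distance. With values in $\mathbb C^2$ one can reach $e^{-cM^2}$. Our test function places monomials alternately in the two components. This device is taken from Rosay's counterexample to unique continuation ([Ro], §3); see also [Ca].

Fix an integer $M\ge1$ and put $s=M\log|z|$. Functions of $s$ are also regarded as functions of $z$. Let
$$g(s)=1\ \ (s\le0),\qquad g(s)=e^{-s^2/2}\ \ (0\le s\le M),\qquad g(s)=e^{M^2/2-Ms}\ \ (s\ge M).$$
Let $\gamma$ be the continuous function equal to $1$ on $[-\frac12,\frac12]$, to $0$ off $[-\frac34,\frac34]$, and affine in between. Let $e_j=(1,0)$ for even $j$ and $e_j=(0,1)$ for odd $j$. For $\tau\ge0$ define
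$$\psi_\tau=\sum_{j=0}^M\gamma\big(\min(s^+,\tau,M)-j\big)\,e^{j^2/2}z^{-jM}e_j,\qquad\psi=\psi_M,\qquad a=\bar\psi/|\psi| .$$
The map $\psi_\tau$ is locally Lipschitz, equals $e_0$ on $\mathbb D$, and equals $\psi$ for $s\le\tau$. It is holomorphic off the ring $\mathcal R_\tau=\{0\le s\le\min(\tau,M)\}$. We write $\tau'=\tau+\frac18$ and $v\cdot w=v_1w_1+v_2w_2$.

**Lemma 2.** *One has $g\le|\psi|\le2g$, $|\bar\partial\psi|\le4M|\psi|$, $|\nabla\psi|\le CM^2|\psi|$ and $|\psi_\tau|\le2$. Moreover*
$$a\cdot\psi_\tau\ge g/4\quad\text{for }s\le\tau',\qquad\qquad|\psi_\tau|\le3g(\tau')\quad\text{for }s\ge\tau' .$$

**Proof.** For $s\notin[0,M]$, $\psi$ has a single term, of modulus $g$. For $0\le s\le M$, its $j$-th term has modulus $\gamma(s-j)e^{(s-j)^2/2}g(s)$. At most two terms are non-zero, they are orthogonal, and one of them has $\gamma=1$. Since $\sqrt2e^{9/32}<2$ and $|\gamma'|\le4$, the estimates on $\psi$ follow.

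For $s\ge\tau$, $|\psi_\tau|$ is a non-increasing function of $s$, so $|\psi_\tau|\le2$. The last two estimates are clear if $\tau\ge M$, so let $\tau<M$. The terms of $\psi_\tau$ at $s=\tau'$ have $|j-\tau'|<\frac78$, and $e^{-s^2/2}\le g(s)$. Hence $|\psi_\tau|\le\sqrt2e^{49/128}g(\tau')\le3g(\tau')$ there, and so also for larger $s$.

For $s\le\tau$ we have $a\cdot\psi_\tau=|\psi|$. For $\tau\le s\le\tau'$, an index occurring in $\psi_\tau$ and an index occurring in $\psi$ differ by less than $2$. Therefore
$$\bar\psi\cdot\psi_\tau=\sum_j\gamma(\tau-j)\,\gamma(\min(s,M)-j)\,e^{j^2-2js}.$$
An integer $j$ nearest to $\tau$ contributes at least $g^2/2$, so $a\cdot\psi_\tau\ge g/4$. Q.E.D.

Now fix $\epsilon\in(0,\frac12]$ and set
$$\delta(s)=e^{-\epsilon M(M+s^+)},\qquad\eta(s)=e^{2M(s^+-2M)},$$
$$F_M(z,w)=\Phi(z,w)\,a(z),\qquad\Phi(z,w)=8M\big(\min(|w|,\delta)-\eta\big)^+ .$$
Then $|F_M|\le8M\min(|w|,e^{-\epsilon M^2})$, and $F_M=0$ if $|z|\ge e^2$ or $|w|\le e^{-4M^2}$. Put $R=e^3$.

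**Lemma 3.** *Let $f:\overline{\mathbb D}_R\to\mathbb C^2$ be $\mathcal C^1$, with $|f|\le1$ and $|\bar\partial f-F_M(z,f)|\le e^{-10M^2}$. Let $\mu=\max|f|$ and $\nu=\max_{|z|=R}|f|$. For $M\ge M_0(\epsilon)$ the following hold, with an absolute constant $C$.*

*(i) $\mu\le CM(\nu+e^{-8M^2})$.*

*(ii) If $\mu\le e^{-2\epsilon M^2}$, then $\int_{\mathbb D_R}|\bar\partial f|+\int_{\mathbb D}|f|\le CMe^{-M^2}$.*

**Proof.** Write $\Phi$ for $\Phi(z,f(z))$. All integrals are over subsets of $\mathbb D_R$. Consider $\tau$ such that
$$\tau'\le2M,\qquad\text{and either }\ \tau=0\ \text{ or }\ \mu\le\delta(\min(\tau,M)).\tag2$$
If $\tau>0$, then $|f|\le\delta$ on $\mathcal R_\tau$. So on that ring $8M|f|\le\Phi+8M\eta$, and
$$|\bar\partial\psi\cdot f|\le\tfrac12\Phi|\psi|+8M\eta g .$$
Apply Stokes' formula to $\psi_\tau\cdot f$ and take real parts. The term $\frac12\Phi|\psi|$ is absorbed by $\Phi\,a\cdot\psi_\tau=\Phi|\psi|$, and Lemma 2 gives
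$$\frac14\int_{s\le\tau'}\Phi g\le3g(\tau')\int_{s>\tau'}\Phi+C\nu\max_{|z|=R}|\psi_\tau|+Ce^{-10M^2}+CM\max_{\mathcal R_\tau}\eta g .\tag3$$
The last term is absent if $\tau=0$.

The function $\eta ge^{-Ms}$ is non-decreasing for $s\ge0$, so $\max_{\mathcal R_\tau}\eta g\le e^{-M/8}\eta(\tau')g(\tau')$. Also $g(\tau')\ge g(2M)=e^{-3M^2/2}$. Dividing (3) by $g(\tau')$ yields
$$\int\Phi\le C\Big(\int_{s>\tau'}\Phi+\nu+e^{-8M^2}+Me^{-M/8}\eta(\tau')\Big),\tag4$$
again without the last term if $\tau=0$.

To prove (i), choose $\tau$ as follows.

- If $\mu\le\delta(M)$, take the least $\tau\ge0$ with $\eta(\tau')\ge\mu$. Then $\Phi=0$ for $s\ge\tau'$, and $\eta(\tau')=\mu$ unless $\tau=0$.
- If $\mu>\delta(M)$, take the least $\tau\ge0$ with $\delta(\tau)\le\mu$. Then $\tau<M$, and $\Phi\le8M\mu e^{-\epsilon M/8}$ for $s\ge\tau'$. Also $\eta(\tau')\le e^{-M^2}\le\delta(M)<\mu$.

In both cases (2) holds, and (4) becomes
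$$\int\Phi\le C\big(\nu+e^{-8M^2}+Me^{-\epsilon M/8}\mu\big).$$
Apply the maximum principle to $f-T(1_{\mathbb D_R}\bar\partial f)$. By (1) and the bound $\Phi\le8M\mu$,
$$\mu\le\nu+Ce^{-10M^2}+4\Big(8M\mu\int\Phi\Big)^{1/2}\le\nu+Ce^{-10M^2}+\frac\mu4+128M\int\Phi .$$
Since $M^2e^{-\epsilon M/8}\to0$, (i) follows.

For (ii) we have $\mu\le\delta(M)$, so we may use (3) with $\tau'=2M$. Then $\psi_\tau=\psi$, and $\Phi=0$ for $s>\tau'$. Both $g(3M)$ and $\eta(M)g(M)$ equal $e^{-M^2}g(2M)$. Hence $\int\Phi\le CMe^{-M^2}$. Finally $8M|f|\le\Phi+8Me^{-4M^2}$ on $\mathbb D$. Q.E.D.

We now place such terms on two disjoint discs, which take turns. By (ii), a solution that is small on one disc is much smaller there. This gain spreads to the boundary of the other disc, and by (i) to its interior.

**Proof of Theorem 4.** Let $q\ge11$ be an integer to be chosen. Set $\epsilon=q^{-3}$, $M_k=q^k$, $c_k=25(-1)^k$, and
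$$F(z,w)=\sum_{k\ge1}F_{M_k}(z-c_k,w).$$

We first check the regularity. Where $\Phi\ne0$ one has $\eta<\delta\le e^{-\epsilon M^2}$. So $F_M$ is Lipschitz in $z$ with constant $CM^3e^{-\epsilon M^2}$, and these constants have a finite sum. If $|w-w'|=t\le\frac12$, then
$$|F_M(z,w)-F_M(z,w')|\le8M\min(t,e^{-\epsilon M^2}).$$
The indices with $\epsilon M_k^2\le2\log(1/t)$ contribute $O\big(t\sqrt{\log(1/t)}\big)$, because $M_k$ is geometric. The others contribute at most $t\sum8M_ke^{-\epsilon M_k^2/2}=O(t)$.

Let $f$ be a solution on $\mathbb D_{50}$ with $|f|\le1$. Let $D_k$ be the disc with centre $c_k$ and radius $R$. Thus $D_{k+1}=D_{k-1}$ is disjoint from $D_k$. Let $\mu_k$ and $\nu_k$ be the maxima of $|f|$ on $\overline D_k$ and $\partial D_k$. From now on $k\ge k_0$, where $k_0$ is large and depends only on $q$.

Observe that
$$\text{if }\mu_k\le e^{-4M_{k-2}^2},\text{ then Lemma 3 applies on }D_k\text{ with }M=M_k.\tag5$$
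Indeed, on $D_k$ the terms of the other parity vanish, and so do the terms of index $\le k-2$ evaluated along $f$. The remaining terms of index $\ge k+2$ add up to at most $e^{-10M_k^2}$, since $\epsilon M_{k+2}^2=qM_k^2$.

Consider the statement
$$\mu_k\le e^{-2\epsilon M_k^2}.\tag{H$_k$}$$
It implies the hypothesis of (5). We show that (H$_{k-1}$) and (H$_k$) imply (H$_{k+1}$).

By Lemma 3 (ii) and (1), the map $h_0=T(1_{D_k}\bar\partial f)$ satisfies $|h_0|\le e^{-M_k^2/3}$. The map $h=f-h_0$ is holomorphic and bounded by $2$ on the connected open set $\mathbb D_{50}\setminus\{|z-c_{k+1}|\le e^2\}$. By (ii) and the mean value property, $|h|\le Ce^{-M_k^2/3}$ for $|z-c_k|\le\frac12$. The two-constants theorem now gives
$$\nu_{k+1}\le e^{-cM_k^2},$$
with an absolute constant $c\in(0,1)$. We choose $q\ge5/c$.

By (H$_{k-1}$), Lemma 3 (i) applies on $D_{k+1}=D_{k-1}$ with $M=M_{k-1}$. It gives
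$$\mu_{k+1}\le CM_{k-1}\big(e^{-cq^2M_{k-1}^2}+e^{-8M_{k-1}^2}\big)\le e^{-4M_{k-1}^2}.$$
By (5) it therefore applies on the same disc with $M=M_{k+1}$. As $cM_k^2\ge5\epsilon M_{k+1}^2$, we get
$$\mu_{k+1}\le CM_{k+1}\big(e^{-5\epsilon M_{k+1}^2}+e^{-8M_{k+1}^2}\big)\le e^{-2\epsilon M_{k+1}^2}.$$

If $|f|\le\epsilon_0:=e^{-2\epsilon M_{k_0+1}^2}$, the induction starts, and $f=0$ on both discs. Off the two sets $\{|z\pm25|\le e^2\}$, $f$ is holomorphic. Hence $f\equiv0$. Q.E.D.

## Part III.

We deduce Theorems 1 (b) and 2 (a), following the reduction in [I-P-R].

For $n=2$ take $F(z,w)=\omega(|w|)$, which is of class $\mathcal C^\omega$. For $n=3$ take the map $F$ of Theorem 4, which is of class $\mathcal C^\omega$ when $L>0$. In both cases there are $\rho,\epsilon_0>0$ such that $\bar\partial f=F(z,f)$ has no solution on $\mathbb D_\rho$ with $|f|\le\epsilon_0$ and $f(0)\ne0$.

On $\Omega=\mathbb D_{2\rho}\times(\mathbb D_{\epsilon_0/2})^{n-1}$ define
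$$J(z,w)(\xi,\zeta)=\big(i\xi,\ i\zeta-2iF(z,w)\bar\xi\big),\qquad(\xi,\zeta)\in\mathbb C\times\mathbb C^{n-1}.$$
Then $J^2=-1$, and the first component of a $J$-holomorphic disc is holomorphic. A graph $z\mapsto(z,f(z))$ is $J$-holomorphic exactly when $\bar\partial f=F(z,f)$. Let $V_b$ be the vector $(1,0)$ at the point $(0,b)$. The disc $z\mapsto(z,0)$ shows that $K(V_0)\le1/(2\rho)$.

**Claim.** *There is $A<2\rho$ such that $K(V_b)\ge1/A$ for all $b\ne0$.*

**Proof of the Claim.** Otherwise there are $J$-holomorphic maps $Z^k:\mathbb D_{r_k}\to\Omega$ with $Z^k_x(0)=V_{b_k}$, $b_k\ne0$ and $r_k\to2\rho$. By Montel's theorem and the Schwarz Lemma, their first components converge to the identity, locally uniformly on $\mathbb D_{2\rho}$. For large $k$ the first component thus has a holomorphic right inverse $\varphi$ on $\mathbb D_\rho$, with $\varphi(0)=0$. Then $Z^k\circ\varphi$ is the graph of a solution $f$ with $|f|\le\epsilon_0$ and $f(0)=b_k$, a contradiction. Q.E.D.

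So $K$ is not upper semi-continuous at $V_0$. A linear change of variables turns $\Omega$ into $\mathbb D^n$. For $n>3$, take the product of the three-dimensional example with the standard $\mathbb D^{n-3}$.

## Part IV.

Theorem 1 (a) follows, by rescaling the source disc, from the next statement.

**Proposition 1.** *Let $J\in\mathcal C^\omega$ with $L=0$, and let $u$ be $J$-holomorphic near $\overline{\mathbb D}$. Then every $V'$ close enough to $V=u_x(0)$ equals $v_x(0)$ for some $J$-holomorphic $v:\mathbb D\to X$.*

**Proof.** As in [I-R], replace $X$ by $\mathbb C\times X$ and $u$ by its graph. Take a smooth map $u_0$ uniformly close to $u$ and trivialize $u_0^*TX$. Then $(z,\xi)\mapsto(z,\exp_{u_0(z)}\xi)$ is a smooth chart around the graph. So we may assume that $X$ is open in $\mathbb C^n$.

We may also assume $t\le\omega(t)\le Ct^\alpha$ on $[0,1]$. Fix $p$ with $2<p<2/(1-\alpha)$, and let $\kappa=\alpha-1+2/p>0$. For small $t>0$ put
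$$m=\omega(t)/t,\qquad\sigma=t^{\kappa/2},\qquad\rho=\sigma^{1+\alpha/2}.$$
Constants below do not depend on $t$ or $V'$.

*1) The equation.* Choose smooth maps $b_1,\dots,b_n$ forming a complex basis for $J(u(z))$ at each $z$ near $\overline{\mathbb D}$. Set $S(z)\xi=\sum\big(\operatorname{Re}\xi_j+\operatorname{Im}\xi_j\,J(u(z))\big)b_j(z)$. Then $S$ is invertible, of class $\mathcal C^\omega$, and $J(u)S=Si$. Its mollification $S_t$ at scale $t$ satisfies $|S_t-S|\le C\omega(t)$ and $|\nabla S_t|\le Cm$.

Add a real affine map to $u$ to obtain $\tilde u$ with $\tilde u_x(0)=V'$ and $\tilde u_y(0)=JV'$. The error $E=\tilde u_x+J(\tilde u)\tilde u_y$ satisfies $|E|\le C|z|^\alpha$, and tends to $0$ uniformly as $V'\to V$. Once $t$ is chosen, we take $V'$ so close to $V$ that $|\tilde u-u|\le\sigma$ and $\|E/z\|_p\le\sigma^2$.

We look for $v=\tilde u+S_t(z\phi)$ with $\phi(0)=0$. The equation $v_x+J(v)v_y=0$ reads $\bar\partial\phi=\mathcal N(\phi)$, where
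$$-2zS_t^{\phantom1}\!\!\text{-free form:}\qquad\mathcal N(\phi)=-\frac1{2z}S_t^{-1}\Big[E+\big(J(v)-J(\tilde u)\big)\tilde u_y+\big(\partial_xS_t+J(v)\partial_yS_t\big)(z\phi)+\big(J(v)S_t-S_ti\big)(i\phi+z\phi_y)\Big].$$
Suppose $\|\phi\|_\infty+\|\nabla\phi\|_p\le\sigma$. Then $|J(v)S_t-S_ti|\le C\sigma^\alpha$. By concavity,
$$\omega(|z\phi|)\le m|z\phi|+C\min(|z|,t)^\alpha,$$
and the $L^p$ norm of $\min(|z|,t)^\alpha/|z|$ is at most $Ct^\kappa=C\sigma^2$. With Hardy's inequality, we obtain a splitting
$$\mathcal N(\phi)=g_1+g_2,\qquad|g_1|\le C_1m|\phi|,\qquad\|g_2\|_p\le C\sigma^{1+\alpha}.\tag6$$

*2) A right inverse of $\bar\partial$.* We use the weighted Cauchy kernel of Berndtsson and Andersson [B-A]. With $\lambda=(12C_1m)^2$, set
$$Qg(z)=\frac1\pi\int_{\mathbb D}\frac{e^{\lambda\bar\zeta(z-\zeta)}}{z-\zeta}\,g(\zeta)\,dA(\zeta),\qquad Pg=Qg-Qg(0).$$
The kernel of $Q-T$ is holomorphic in $z$. It is bounded, together with its $z$-derivative, by $Ce^{3\lambda}$. So $\bar\partial Pg=g$, and
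$$\|Pg\|_\infty+\|\nabla Pg\|_p\le Ce^{3\lambda}\|g\|_p.\tag7$$
Let $\|g\|_*=\sup_{\mathbb D}|g|e^{-\lambda|z|^2/2}$. The identity $2\operatorname{Re}\bar\zeta(z-\zeta)=|z|^2-|\zeta|^2-|z-\zeta|^2$ gives $\|Qg\|_*\le\sqrt{2\pi/\lambda}\,\|g\|_*$. Hence
$$\|Pg\|_*\le6\lambda^{-1/2}\|g\|_*=\frac{\|g\|_*}{2C_1m}.\tag8$$

*3) The fixed point.* The set
$$\mathcal K=\{\phi;\ \phi(0)=0,\ \|\phi\|_*\le\rho,\ \|\phi\|_\infty+\|\nabla\phi\|_p\le\sigma\}$$
is convex and compact in $\mathcal C(\overline{\mathbb D})$. For $\phi\in\mathcal K$, (6), (7) and (8) give
$$\|P\mathcal N(\phi)\|_*\le\frac\rho2+Ce^{3\lambda}\sigma^{1+\alpha},\qquad\|P\mathcal N(\phi)\|_\infty+\|\nabla P\mathcal N(\phi)\|_p\le Cme^{4\lambda}\rho .$$
Since $L=0$, we have $\lambda=o(\log(1/t))$ along a sequence $t\to0$. Along it $me^{4\lambda}\sigma^{\alpha/2}\to0$. We fix $t$ in this sequence so small that $P\mathcal N$ maps $\mathcal K$ into itself.

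If $\phi_k\to\phi$ uniformly in $\mathcal K$, then $\nabla\phi_k\to\nabla\phi$ weakly in $L^p$. As $\mathcal N$ is affine in the gradient and bounded in $L^p$, it follows that $\mathcal N(\phi_k)\to\mathcal N(\phi)$ weakly. Since $P$ is compact, $P\mathcal N$ is continuous on $\mathcal K$.

Schauder's theorem gives a fixed point. The corresponding $v$ is $J$-holomorphic, hence $\mathcal C^1$, and $v-\tilde u=o(|z|)$. Q.E.D.

## Part V.

Here $X$ has complex dimension $2$, and $J\in\mathcal C^\omega$ with $\omega$ as in Theorem 2 (b). By (R), $J\in\mathcal C^\beta$ for every $\beta<1$. In this dimension the normal displacement of a disc solves a scalar equation. For smooth structures this is the source of automatic transversality [H-L-S]. The next lemma replaces the count of zeros used there. From now on $Pg=Tg-Tg(0)$.

**Lemma 4.** *Let $p>2$, let $g,B\in L^p(\mathbb D)$, and let $G=Pg$ be scalar valued. If*
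$$|\bar\partial G|\le\tfrac14|\nabla G|+B\,\omega(|G|)\quad\text{a.e. on }\mathbb D,$$
*then $G=0$ on $\mathbb D$.*

**Proof.** The map $G$ is holomorphic off $\overline{\mathbb D}$, and extends to a continuous $W^{1,2}$ map from the Riemann sphere to $\mathbb C$. Every $2$-form on $\mathbb C$ is exact. By approximation, $\int_{\mathbb C}\chi(|G|)\operatorname{Jac}G=0$ for every bounded Borel function $\chi$. Set $B=0$ off $\mathbb D$. The identity $|\nabla G|^2=2\operatorname{Jac}G+4|\bar\partial G|^2$ gives $|\nabla G|^2\le4\operatorname{Jac}G+16B^2\omega(|G|)^2$. So for $\chi\ge0$,
$$\int\chi(|G|)|\nabla G|^2\le16\int\chi(|G|)\,B^2\omega(|G|)^2.\tag9$$

Suppose $|G|>t_0>0$ somewhere in $\mathbb D$. Put $U=\int_{|G|}^{t_0}dt/\omega$ and $E_a=\{z\in\mathbb D;\ U>a\}$. Since $G(0)=0$ and $\int_0dt/\omega=\infty$, each $E_a$ is a neighborhood of $0$.

For $0\le a<b$ let $U_{a,b}=\min((U-a)^+,b-a)$. By (9) and Hölder's inequality, $\int_{\mathbb D}|\nabla U_{a,b}|^2\le C|E_a|^{1-2/p}$. The functions $U_{a,b}$ all vanish on a fixed open subset of $\mathbb D$. Sobolev's inequality with $r=4p/(p-2)$ therefore gives
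$$|E_b|\le C(b-a)^{-r}|E_a|^2.$$
We conclude by Stampacchia's iteration [St]. For $a_k=H(1-2^{-k})$ with $H$ large, induction gives $|E_{a_k}|\le\pi2^{-rk}$. So $|E_H|=0$, a contradiction. Q.E.D.

We also need the form of a disc at its critical points. For Lipschitz structures it is known [I-S]. The proof below combines the similarity principle [F-H-S] with a one-variable estimate of the kind found in [G-G].

**Lemma 5.** *Let $u$ be a non-constant $J$-holomorphic disc and $z_*$ a point of its domain. In a chart with $u(z_*)=0$ and $J(0)=i$, there are $k\ge1$ and $c\ne0$ such that*
$$u_x=k(z-z_*)^{k-1}\big(c+O(|z-z_*|^{1/3})\big).$$

**Proof.** Take $z_*=0$. Near $0$ we have $|\bar\partial u|\le B|u|$, where $B=C|u|^{-1/4}|\nabla u|$ if $u\ne0$ and $B=0$ otherwise.

We claim that $B\in L^3$. Let $h$ be a real component of $u$, restricted to a horizontal or vertical segment. Let $I$ be a component of $\{h'\ne0\}$. Then
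$$\int_I|h'|^3|h|^{-3/4}\le\max_I|h'|^2\int_{h(I)}|y|^{-3/4}dy\le C\max_I|h'|^2 .$$
Unless $I$ is the whole segment, $\max_I|h'|\le C|I|^{3/4}$. The sum over $I$ is thus bounded, and Fubini's theorem proves the claim.

Hence $\bar\partial u=\mathsf Bu$ for a complex matrix function $\mathsf B\in L^3$. On a small disc, $\mathsf M=\mathrm{Id}+T(\mathsf B\mathsf M)$ has an invertible solution $\mathsf M\in W^{1,3}\subset\mathcal C^{1/3}$, by contraction. The map $\mathsf M^{-1}u$ is holomorphic. So either $u\equiv0$ near $0$, or $u=cz^k+O(|z|^{k+1/3})$ with $c\ne0$.

In the second case, $e(z)=r^{-k}u(rz)-cz^k$ is $O(r^{1/3})$ on $\mathbb D_2$. Both $J(u(rz))-i$ and $e_x+J(u(rz))e_y$ are $O(r^{3/4})$ in $\mathcal C^{3/4}(\mathbb D_2)$. The interior Schauder estimate gives $\nabla e=O(r^{1/3})$ on $|z|=1$, which is the assertion.

This dichotomy shows that the set of points near which $u$ is constant is closed as well as open. So the first case never occurs. Q.E.D.

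**Proposition 2.** *Let $u$ be $J$-holomorphic near $\overline{\mathbb D}$, with $V=u_x(0)\ne0$ and no critical point on $\partial\mathbb D$. Then the conclusion of Proposition 1 holds.*

This implies Theorem 2 (b). Critical points are isolated, so rescaling gives semi-continuity at every non-zero vector. In particular $K$ is locally bounded on the unit sphere bundle. Semi-continuity along the zero section then follows by homogeneity.

**Proof.** *1) Coordinates along the disc.* Let $z_1,\dots,z_m$ be the critical points in $\mathbb D$, with integers $k_j$ as in Lemma 5. Put $z_0=0$, and let $d$ be the distance to $\{z_0,\dots,z_m\}$. Set $\Pi(\zeta)=\prod_{j\ge1}(\zeta-z_j)^{k_j-1}$.

By Lemma 5, $u_x=\Pi\,n_0$ (multiplication defined by $J$). Here $n_0$ is a continuous non-vanishing field along $u$, which is $\frac13$-Hölder at each $z_j$. Complete it to a continuous complex frame $(n_0,n)$.

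Choose a Riemannian metric on $X$ that is Euclidean in a chart around each $u(z_j)$. Using a smooth partition of unity and fields constant in charts, approximate $n$ and $Jn$ uniformly by fields $n_1,n_2$ along $u$. Near each $z_j$ we take them constant, equal to $n(z_j)$ and $Jn(z_j)$. For $\zeta$ near $\overline{\mathbb D}$ and small $w\in\mathbb C$, define
$$\Theta(\zeta,w)=\exp_{u(\zeta)}\big(\operatorname{Re}w\ n_1+\operatorname{Im}w\ n_2\big),\qquad\Lambda(\zeta,w)(\xi_1,\xi_2)=d\Theta\big(\xi_1/\Pi(\zeta),\,\xi_2\big).$$
The map $\Theta$ is $\mathcal C^{1,\beta}$ for all $\beta<1$, and
$$\Lambda(\zeta,0)\xi=\xi_1n_0+\operatorname{Re}\xi_2\,n_1+\operatorname{Im}\xi_2\,n_2 .$$
Near $(z_j,0)$, $\Lambda$ does not depend on $w$ in the chart. So $\Lambda$ extends continuously, is invertible, and is Lipschitz in $w$.

Put $A=\Lambda^{-1}J(\Theta)\Lambda-i$, a real linear operator on $\mathbb C^2$. Then $A(\zeta,0)$ vanishes on $\mathbb C\times\{0\}$, and $A(z_j,0)=0$. Hence
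$$|A(\zeta,w)(\xi_1,0)|\le C\omega(|w|)|\xi_1|,\qquad|A(\zeta,w)|\le C\omega(|w|)+\min\big(\epsilon,Cd(\zeta)^{1/3}\big).\tag{10}$$
Here $\epsilon$ is as small as we wish, if the approximation is good enough, and $C$ may depend on $\epsilon$. Also $A$ is $\frac13$-Hölder near $(0,0)$.

For $W=(\phi,f)$, set $D=\operatorname{diag}(\Pi(\phi),1)$. The map $\Theta(W)$ is $J$-holomorphic when
$$2\bar\partial W+D^{-1}A(W)DW_y=0.\tag{11}$$

*2) The equation.* Let $q=\prod_{j\ge1}(1-z/z_j)$, $N=\max(1,k_1,\dots,k_m)$, $\beta=1-\frac2{3N}$ and $p=\frac52$. Note that $d^{-2/3}\in L^p$. With $E=\operatorname{diag}(q,q^N)$, we look for
$$W=(z,0)+E\,(\ell+z\Psi),\qquad\Psi=(\Psi_1,\Psi_2),\quad\Psi(0)=0 .$$
The real affine map $\ell$ is chosen so that, for $\Psi=0$, the map $v=\Theta(W)$ has $v_x(0)=V'$ and $v_y(0)=JV'$. This is possible because $\Theta$ is a local diffeomorphism at $(0,0)$. Moreover $\ell\to0$ as $V'\to V$.

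Suppose $\|\ell\|_{\mathcal C^1},\|\Psi\|_\infty\le\rho$, with $\rho$ small. Then $|\Pi(\phi)|$ is comparable to $|\Pi(z)|$, and $\omega(|f|)\le C\rho^\beta|q|^{N\beta}$.

Put $\mathcal A=E^{-1}D^{-1}A(W)DE$. By (10), its first column is $O(\rho^\beta|q|^{1-N(1-\beta)})=O(\rho^\beta|q|^{1/3})$. Since $N\ge k_j$, its second column is at most $C_u|A(W)|$, where $C_u$ depends only on $u$. Thus
$$|\mathcal A|\le\min\big(C_u\epsilon+C\rho^\beta,\ C|q|^{1/3}\big).$$
Equation (11) becomes
$$\bar\partial\Psi=\mathcal N_\ell(\Psi):=-\frac1{2z}\big[\mathcal A\,(i\Psi+z\Psi_y)+b\big],$$
$$b=2\bar\partial\ell+\mathcal A\big[(i/q,0)+E^{-1}E_y(\ell+z\Psi)+\ell_y\big].$$

We have $|b|\le C|q|^{-2/3}$. Near $z=0$, $b$ is a $\frac13$-Hölder function of $(z,z\Psi)$, and it vanishes at $z=0$ by the choice of $\ell$. So $|b/z|\le Cd^{-2/3}$. Since $b=0$ when $\ell=0$ and $\Psi=0$, dominated convergence shows that $\|b/z\|_p\to0$ uniformly as $\rho\to0$.

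Using Hardy's inequality, we can therefore fix $\epsilon$, and then $\rho$, so that $|A(W)|\le\frac12$ and
$$\|\nabla P\mathcal N_\ell(\Psi)\|_p\le\tfrac12\|\nabla\Psi\|_p+\tfrac12 .$$

*3) The fixed point.* Let $\mathcal K=\{\Psi;\ \Psi(0)=0,\ \|\Psi\|_\infty\le\rho,\ \|\nabla\Psi\|_p\le1\}$. As in Part IV, $P\mathcal N_\ell(\Psi)$ is continuous in $(\ell,\Psi)$ for uniform convergence on $\mathcal K$. Schauder's theorem gives a fixed point in $\mathcal K$ of
$$\Psi\mapsto\theta\,P\mathcal N_\ell(\Psi),\qquad\theta=\min\big(1,\ \rho/\|P\mathcal N_\ell(\Psi)\|_\infty\big).$$
If $\theta=1$ at this fixed point, then $v=\Theta(W)$ is the required disc, since $z\Psi=o(|z|)$.

Suppose instead that $\theta<1$ for a sequence $V'\to V$. Passing to a limit, we obtain $\Psi\in\mathcal K$ and $\theta\in[0,1]$ with
$$\Psi=\theta P\mathcal N_0(\Psi),\qquad\|\Psi\|_\infty=\rho .$$
Now $\phi=z+qz\Psi_1$ and $f=q^Nz\Psi_2$. The second component of the equation gives, by (10),
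$$|\bar\partial\Psi_2|\le\frac{C\omega(|f|)\,|\phi_y|+|A(W)|\,|f_y|}{2|q^Nz|}.$$
Condition (R) gives $\omega(|f|)/|q^Nz|\le Cd^{-2/3}\omega(|\Psi_2|)$. We also have
$$|\phi_y|\le C+Cd|\nabla\Psi_1|,\qquad\frac{|f_y|}{|q^Nz|}\le|\nabla\Psi_2|+\frac{C|\Psi_2|}d,\qquad|A(W)|\le\min\big(\tfrac12,Cd^{1/3}\big).$$
Since $|\Psi_2|\le C\omega(|\Psi_2|)$, it follows that
$$|\bar\partial\Psi_2|\le\tfrac14|\nabla\Psi_2|+C\big(d^{-2/3}+|\nabla\Psi_1|\big)\,\omega(|\Psi_2|).$$
Lemma 4 gives $\Psi_2=0$. Then $f=0$, so $A(W)DW_y=0$ by (10). Hence $\mathcal N_0(\Psi)=0$ and $\Psi=0$, a contradiction. Q.E.D.

**Comments.**

1) It was suggested in [I-P-R] that the absence of small solutions is related to non-uniqueness for ordinary differential equations. For $\bar\partial f=\omega(|f|)$ the two are equivalent. Theorem 3 is one direction. Conversely, if $\int_0dt/\omega=\infty$, the positive solutions of $g'=2\omega(g)$ give arbitrarily small solutions $f(z)=g(x)$. Theorem 4 shows that the relation breaks down for systems.

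2) The three-dimensional example has more than a discontinuity of $K$. Its central disc is rigid: it is the only $J$-holomorphic graph over $\mathbb D_{50}$ in $\Omega$.

3) Condition (R) is used only in Part V. It holds whenever $\omega(t)/t$ is slowly varying at $0$. We do not know whether it can be dropped from Theorem 2 (b).
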